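\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.76]{geometry}
\usepackage{enumitem}
\setlist{nosep}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{Perfect and proper equilibria in large games:\\ the finite-player limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which equilibria of a game with a continuum of players are limits of trembling hand perfect equilibria of large finite games. With finitely many actions, and finite approximations that preserve weak dominance, the answer is a dominance test. The actions in use must be undominated on every member of a continuous family of convex sets that grows from the equilibrium action distribution to the whole simplex. When the finite players are individuals, the relevant families are those generated by individual costs of mistakes. When they are small teams, all such families occur. The limits of proper equilibria are characterized as well. Robust perfection in the sense of Chen, Qiao, Sun and Sun is neither necessary nor sufficient for being a limit, and sufficiency fails already in a three-path congestion game. Nevertheless, every large game has a pure strategy robust perfect equilibrium that is a limit.
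\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A game with a continuum of players stands in for a game with many players, and a solution concept for the former should describe what happens in the latter. For Nash equilibrium this link is well understood.\footnote{See Green (1984), Housman (1988), Carmona and Podczeck (2020), and Chen, Wu and Xu (2020). Barlo and Carmona (2015) study a refinement in which each player believes that she has a small effect on the aggregate.} For refinements, the literature has defined its concepts directly in the continuum. Rath (1994, 1998) adapts the perfect equilibrium of Selten (1975) and the proper equilibrium of Myerson (1978) by letting individuals tremble. These trembles leave the aggregate deterministic, so weakly dominated actions can survive. Chen, Qiao, Sun and Sun (2022), henceforth CQSS, let the players hold a common full-support belief about the aggregate. Their robust perfect equilibrium exists and is admissible.\footnote{Sun and Zeng (2020) give an earlier treatment of admissibility, with infinitely many actions. For mean field games, see Graber (2025) and Campi, Di Persio and Zorzi (2026). Sun and Guo (2026) require optimality at every aggregate near the equilibrium, a condition that may leave no equilibrium. To our knowledge, none of these papers characterizes the limits of finite-player perfect or proper equilibria.} What do the concepts of Selten and Myerson themselves select as the number of players grows? The purpose of this paper is to answer that question.

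A traffic example shows that the answer is different from robust perfection. Drivers choose among three parallel paths. Path $a$ is a highway that always takes one hour. Paths $b$ and $c$ are identical side roads, and a side road used by a proportion $r$ of the drivers takes
\begin{equation}\label{eq:time}
\ell(r)=\begin{cases} r+\frac23, & r\le \frac13,\\ 1, & \frac13\le r\le\frac34,\\ 4r-2, & r\ge\frac34\end{cases}
\end{equation}
hours. Suppose that each path carries one third of the drivers. All paths then take one hour, and none is weakly dominated. The flow is robust perfect, because a driver who fears a jam on the side roads is content with the highway.

Now let there be finitely many drivers who make independent mistakes. A jam on Path $b$ requires more than three quarters of the drivers, which leaves less than one quarter on Path $c$. Between the equilibrium flow and any such jam lie flows at which one side road is faster than the highway and neither is slower. Under independent mistakes, these intermediate flows are exponentially more likely than the jam, whatever the relative sizes of the mistakes. Some side road is therefore strictly better than the highway, and the highway is empty in the limit of perfect equilibria.

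The general principle is that independent mistakes order the aggregates by plausibility, and the sets of most plausible aggregates are convex. We call a continuous increasing family of convex sets, running from one aggregate to the whole simplex, an \emph{expansion}. Theorem~\ref{thm:perfect} shows that a strategy profile is a limit of perfect equilibria if and only if the actions in use are undominated on every member of some expansion, and it identifies the expansions that can occur. It makes no difference whether the trembles vanish before the population grows or together with its growth. Theorem~\ref{thm:proper} gives the corresponding result for proper equilibrium, with rankings in place of actions. Theorem~\ref{thm:exist} shows that every large game has a robust perfect equilibrium that passes the test on all balls around its own aggregate.

Any theorem of this kind must restrict the approximating games, since a vanishing bonus on the equilibrium actions turns any Nash equilibrium into a limit of strict equilibria. We require that the finite games eventually inherit the weak dominance relations of the large game. The necessity of our conditions holds along every such sequence, including the one with the original payoff functions. Sufficiency means that some such sequence attains the equilibrium. A particular sequence may attain fewer equilibria.

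The proofs borrow several ideas. The large deviation estimates use the entropy method of Csisz\'ar (1984), and Myerson (2000) uses estimates of this kind for Poisson games. The duality between entropy and logit choice is standard (see Hofbauer and Sandholm, 2002). The approximation of nested convex sets by level sets of a convex function is in the spirit of Kannai (1974). The passage from dominance to beliefs follows Pearce (1984) and the lexicographic view of Blume, Brandenburger and Dekel (1991).

Section~\ref{sec:main} sets up the model and states the theorems. Section~\ref{sec:examples} solves the three-path game and separates the various concepts. Section~\ref{sec:appl} applies the test to three classes of games. Section~\ref{sec:proofs} contains the proofs.

\section{Limits of perfect and proper equilibria}\label{sec:main}

\subsection{Basic definitions}

Let $(I,\cI,\lambda)$ be an atomless probability space of players and $A$ a set of $K\ge2$ actions. The simplex $\Delta\subset\bR^A$ of \emph{societal summaries} has vertices $e_a$ and carries the metric $d(\tau,\tau')=\frac12\sum_a|\tau(a)-\tau'(a)|$, under which its diameter is one. Let $\cU$ be the space of continuous functions on $A\times\Delta$ with the sup-norm. For $u\in\cU$, write $u(\tau)$ for the vector $(u(a,\tau))_{a\in A}$. A \emph{large game} $G$ is a measurable map $i\mapsto u_i$ from $I$ to $\cU$.

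A \emph{strategy profile} is a measurable map $h\colon I\to\Delta$, with summary $s(h)=\int h\,d\lambda$. It is \emph{pure} if its values are vertices, and \emph{symmetric} if $h(i)$ depends only on $u_i$. Following CQSS, $h$ is a \emph{robust perfect equilibrium} if there are $\varepsilon_n\to0$, full-support profiles $h^n$, sets $I^n$ with $\lambda(I^n)>1-\varepsilon_n$, and full-support beliefs $\beta^n$ on $\Delta$ such that:
\begin{itemize}
\item $\beta^n$ puts weight at least $1-\varepsilon_n$ on $s(h^n)$, and $s(h^n)\to s(h)$;
\item each $i\in I^n$ puts probability at most $\varepsilon_n$ on each action that is not a best response to $\beta^n$;
\item for almost all $i$, $h^n(i)\to h(i)$ along a subsequence on which $i\in I^n$.
\end{itemize}

Let $\cK$ be the space of nonempty compact subsets of $\Delta$ with the Hausdorff metric. Compact subfamilies of $\cK$ are again compared in the Hausdorff metric. Both spaces are compact. For $C\in\cK$, put $C^\eta=\{\tau\in\Delta\mid d(\tau,C)<\eta\}$ and $B(z,\eta)=\{z\}^\eta$.

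\subsection{Admissibility along an expansion}

Perfection concerns best actions, while properness concerns the order of all actions. To treat both, let a \emph{pattern} $\pi$ be either an action $a$ or a ranking $\rho=(a_1,\dots,a_K)$ of $A$, and put
\[
Y_a=\{\xi-e_a\mid \xi\in\Delta\},\qquad Y_\rho=\operatorname{conv}\{e_{a_{k+1}}-e_{a_k}\mid 1\le k<K\}.
\]
A payoff vector $p\in\bR^A$ \emph{supports} $\pi$ if $y\cdot p\le0$ for all $y\in Y_\pi$. This says that $a$ is a best action, or that payoffs weakly decrease along $\rho$.

\begin{defn}[Dominance on a set]\label{def:dom}
A pattern $\pi$ is \emph{$\eta$-dominated on $C\in\cK$} under $u$ if there are $y\in Y_\pi$ and $z\in C$ with
\[
y\cdot u(\tau)\ge0\ \text{ for all }\tau\in C^\eta,\qquad y\cdot u(\tau)\ge\eta\ \text{ for all }\tau\in B(z,\eta).
\]
It is \emph{dominated on $C$} if this holds for some $\eta>0$.
\end{defn}

Thus an action is dominated on $C$ when some mixed action does at least as well on a neighborhood of $C$ and strictly better at a point of $C$. For $C=\{\tau\}$, this means that the action is not a best response to $\tau$. For $C=\Delta$, it is ordinary weak dominance.

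\begin{defn}[Expansion]
An \emph{expansion from $\tau$} is a compact connected family $\cC\subset\cK$ of convex sets, totally ordered by inclusion, with smallest member $\{\tau\}$ and largest member $\Delta$. A profile $h$ is \emph{admissible along} $\cC$ if, for almost all $i$, no action in the support of $h(i)$ is dominated under $u_i$ on any member of $\cC$.
\end{defn}

A profile $h$ that is admissible along an expansion from $s(h)$ is an admissible Nash equilibrium, by the two extreme members. The new restrictions come from the members in between.

A \emph{rate function} is a continuous convex function $J\colon\Delta\to[0,\infty)$ with exactly one zero. Its sublevel sets form an expansion, denoted by $\cL(J)$ (Lemma~\ref{lem:exp}). A \emph{cost vector} is a vector $c\in[0,\infty)^A$ with exactly one zero coordinate. The zero marks an intended action, and the other coordinates are the costs of mistakes. A finitely supported distribution $\kappa$ of cost vectors defines the rate function
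\begin{equation}\label{eq:Jk}
J_\kappa(\tau)=\min\Bigl\{\sum_c\kappa(c)\,c\cdot\xi_c\ \Big|\ \xi_c\in\Delta,\ \sum_c\kappa(c)\,\xi_c=\tau\Bigr\},
\end{equation}
the least total cost of mistakes that produce $\tau$.

\begin{defn}[Individual expansion]
An expansion is \emph{individual} if it is the limit of a sequence $\cL(J_{\kappa_n})$. It is \emph{compatible} with a distribution $\mu$ over rankings if the $\kappa_n$ can be chosen so that each cost vector has distinct coordinates, and the distribution of the ranking from cheapest to most costly converges to $\mu$.
\end{defn}

For example, the closed balls around $\tau$ form an individual expansion. They arise when intended actions have distribution $\tau$ and every mistake costs one.

\subsection{Finite approximations}

A \emph{finite game} $\Gamma$ starts from a finite measurable partition of $I$. Its cells are called \emph{agents}, and agent $j$ has weight $w_j>0$, the measure of her cell. An action profile $x$ has summary $s(x)=\sum_jw_je_{x_j}$. The agents are grouped into \emph{teams}. Agent $j$ has a payoff vector $v_j(x)\in\bR^A$ that does not depend on the actions of her own team, and she receives its coordinate $x_j$. The players of $\Gamma$ are the teams. A team chooses the actions of its members and maximizes the weighted sum of their payoffs.

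The game is \emph{individual} if every team is a single agent. This is the ordinary case. Larger teams allow mistakes to be correlated within small groups. The \emph{mesh} of $\Gamma$ is the largest weight of a team. Definition~\ref{def:dom} applies to $v_j$ as follows: we require $y\cdot v_j(x)\ge0$ whenever $s(x)\in C^\eta$, and $y\cdot v_j(x)\ge\eta$ whenever $s(x)\in B(z,\eta)$.

\begin{defn}[Approximating sequence]
Let $v_i^n$ be the payoff of the agent of $\Gamma^n$ that contains $i$. The sequence $\{\Gamma^n\}$ \emph{approximates} $G$ if its mesh tends to zero and, for almost all $i$:
\begin{enumerate}[label=(A\arabic*)]
\item $\max_x\|v_i^n(x)-u_i(s(x))\|_\infty\to0$;
\item if a pattern is dominated on $C\in\cK$ under $u_i$, then for some $\eta>0$ it is $\eta$-dominated on $C$ under $v_i^n$ for all large $n$.
\end{enumerate}
\end{defn}

Both conditions hold if $v_i^n(x)$ is $u_i$ evaluated at the action distribution of the other teams, or at any report of the summary whose error tends to zero uniformly. Every large game has approximations of this form, with each agent using the payoff function of one of the players in her cell (Lemma~\ref{lem:tests}).\footnote{It matters that an agent does not count herself in the summary. Her own effect on it could break ties and undo weak dominance.}

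A completely mixed profile of $\Gamma$ is \emph{$\varepsilon$-perfect} if each player gives total probability at most $\varepsilon$ to strategies that are not best responses. In an individual game it is \emph{$\varepsilon$-proper} if $\sigma_j(a)\le\varepsilon\sigma_j(b)$ whenever $a$ gives agent $j$ less than $b$. \emph{Perfect} and \emph{proper} equilibria are the limits of such profiles as $\varepsilon\to0$.

A mixed profile $\sigma^n$ of $\Gamma^n$ induces a strategy profile $h^n$ on $I$, where $h^n(i)$ is the action distribution of the agent containing $i$. We say that $h$ is the \emph{limit} of $\{\sigma^n\}$ if $\int_Bh^n\,d\lambda\to\int_Bh\,d\lambda$ for all $B\in\cI$. By weak compactness in $L^2$, every sequence has a limit along a subsequence. For pure $h$, this is convergence in measure.

\subsection{Main results}

\begin{thm}\label{thm:perfect}
For any large game $G$ and strategy profile $h$, the following are equivalent.
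\begin{enumerate}[label=(\arabic*)]
\item $h$ is a limit of perfect equilibria of individual games that approximate $G$.
\item $h$ is a limit of $\varepsilon_n$-perfect profiles of individual games that approximate $G$, for some $\varepsilon_n\to0$.
\item $h$ is admissible along an individual expansion from $s(h)$.
\end{enumerate}
The three statements are also equivalent when the word ``individual'' is deleted from each.
\end{thm}

All players share one expansion, but they need not share one belief. From now on, a \emph{limit of perfect equilibria} means a profile that satisfies (1).

\begin{thm}\label{thm:proper}
A profile $h$ is a limit of proper equilibria of individual games that approximate $G$ if and only if there are an expansion $\cC$ and a measurable map $H$ from $I$ to distributions over rankings such that:
\begin{enumerate}[label=(\roman*)]
\item for almost all $i$, the top action under $H(i)$ has distribution $h(i)$;
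\item for almost all $i$, no ranking in the support of $H(i)$ is dominated under $u_i$ on a member of $\cC$;
\item $\cC$ is compatible with $\int H\,d\lambda$.
\end{enumerate}
The same conditions characterize the limits of $\varepsilon_n$-proper profiles with $\varepsilon_n\to0$.
\end{thm}

Finite games have proper equilibria (Myerson, 1978), so profiles satisfying these conditions always exist. Section~\ref{sec:examples} shows that robust perfection neither implies nor is implied by the conditions of Theorem~\ref{thm:perfect}. The two can nevertheless be met together, along a canonical expansion.

\begin{thm}\label{thm:exist}
Every large game has a pure robust perfect equilibrium and a symmetric robust perfect equilibrium, each of which is admissible along the closed balls around its own summary. In particular, both are limits of perfect equilibria.
\end{thm}

Admissibility along an expansion also has the ex post property emphasized by CQSS. It passes from $h$ to every pure profile that has the same summary and selects from the supports of $h$. Under the exact law of large numbers, almost every realization of $h$ is such a profile.

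\begin{rmk}\label{rmk:games}
The games constructed for the sufficiency part have equal weights, and a vanishing share of their agents have constant payoffs. The payoffs of the other agents depend on who plays what, by amounts that vanish in the limit. Two refinements are proved at the end of Subsection~\ref{sec:suff}. For statement (2) of Theorem~\ref{thm:perfect}, the games can be taken to be anonymous. If $K=2$, or if all $u_i$ are piecewise affine, then each agent with a nonconstant payoff can be given a payoff function from $G$, evaluated at a report of the summary with vanishing error.
\end{rmk}

\section{Examples}\label{sec:examples}

In all the examples, $A=\{a,b,c\}$ and the players share one payoff function.

\subsection{The three-path game}

Let $u(a,\tau)=-1$, $u(b,\tau)=-\ell(\tau(b))$ and $u(c,\tau)=-\ell(\tau(c))$, with $\ell$ as in \eqref{eq:time}. If $\tau(b)<\frac13$, then $b$ is faster than $a$ and faster than any side road carrying at least one third of the drivers, so $\tau$ is not an equilibrium flow. Hence the equilibrium flows form the triangle
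\[
W=\{\tau\mid\tau(b)\ge\tfrac13,\ \tau(c)\ge\tfrac13\},
\]
on which every path takes one hour.

\paragraph{Every equilibrium is robust perfect.}
The expected time on each side road is $\frac43$ under the belief that gives equal weight to $e_b$ and $e_c$. It is $\frac23$ under the belief concentrated at $e_a$. Mixing these two with a little of the uniform distribution gives a full-support belief $\beta$ under which all paths take one hour. For an equilibrium $h$, the profile $h^\varepsilon=(1-\varepsilon)h+\varepsilon(\frac13,\frac13,\frac13)$ has its summary in $W$. All paths are best responses to the belief with weight $1-\varepsilon$ on $s(h^\varepsilon)$ and $\varepsilon$ on $\beta$.

\paragraph{Limits of perfect equilibria do not use the highway.}
Take any expansion from a point of $W$. By connectedness, it has a member $C$ on which the minimum of $\min\{\tau(b),\tau(c)\}$ is $\frac3{10}$. Near $C$, both side roads carry less than $\frac34$ and take at most one hour. At some point of $C$, one of them takes less. That road dominates $a$ on $C$.

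\paragraph{Every other equilibrium is a limit.}
Let $\tau^*(a)=0$ and $\frac13<\tau^*(b)<\frac23$. Let each mistake of a driver on side road $p$ cost $1/(\tau^*(p)-\frac13)$. The sublevel sets at levels up to one lie in $W$, where no deviation gains. The others contain $(0,\frac13,\frac23)$ and $(0,\frac23,\frac13)$. Arbitrarily close to the first point, $b$ is the unique fastest path, and likewise for $c$ at the second. So neither road is dominated on any member. The two remaining values of $\tau^*(b)$ follow by taking limits of expansions (Lemmas~\ref{lem:stable} and~\ref{lem:exp}).

Robust perfection therefore retains the whole triangle, while the limits of perfect equilibria are exactly one of its edges.

\subsection{A limit of strict equilibria that is not robust perfect}\label{sec:strict}

Let $u(a,\tau)=\tau(b)-\frac12$, $u(b,\tau)=\tau(a)-\frac12$ and $u(c,\tau)=0$. Take $2n$ agents, each of whom evaluates $u$ at the distribution of the others' actions. Let $n$ of them play $a$ and $n$ play $b$. Every agent sees a majority for the action she does not play, so this is a strict equilibrium. The summary is $(\frac12,\frac12,0)$ for all $n$.

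No robust perfect equilibrium has this summary. Otherwise $a$ and $b$ would both be best responses to a common full-support belief. That would give $\bE\tau(a)\ge\frac12$ and $\bE\tau(b)\ge\frac12$, which contradicts $\bE\tau(c)>0$.\footnote{CQSS use a similar game to separate admissibility from aggregate robustness.} Hence no refinement based on a common full-support belief contains all the limits of strict equilibria.

\subsection{Teams, individuals and properness}

\paragraph{Teams give more limits than individuals.}
Let $u(a,\cdot)=u(b,\cdot)=0$ and $u(c,\tau)=(\tau(c)-\frac23)^+-|\tau(a)-\tau(b)|$, and let $\tau^*=(\frac13,\frac13,\frac13)$. Expand first along the segment from $\tau^*$ to $e_c$, and then through closed neighborhoods of that segment. Action $c$ is a best response on the segment, and the unique one at $e_c$. Actions $a$ and $b$ are strictly better than $c$ at points arbitrarily close to $\tau^*$. So no action is dominated on any member.

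No individual expansion works. Let $C$ be a member whose largest distance from $\tau^*$ is $\frac16$. Since $u(c,\cdot)\le0$ near $C$, action $c$ is undominated only if $\tau(a)=\tau(b)$ on $C$. Then $C$ contains $\tau^*\pm\frac1{12}(-1,-1,2)$ for one choice of sign. View the mistakes in \eqref{eq:Jk} as a flow between actions, decompose it into paths and cycles, and keep only the paths with endpoint $a$. This costs no more. Passing to the limit, $C$ contains $\tau^*\pm\frac1{12}(-1,0,1)$ for the same sign, a contradiction.

\paragraph{Properness gives fewer limits than perfection.}
Let $u(a,\cdot)=0$, $u(c,\cdot)=-2$ and $u(b,\tau)=(\tau(b)-\frac12)^+-(\tau(c)-\frac23)^+$. Suppose that everyone plays $a$. The cost vector $(0,4,1)$ gives the sets $\{4\tau(b)+\tau(c)\le t\}$. For $t\le2$, action $a$ is a best response throughout the set. For $t\ge1$, the set contains $e_c$, where $a$ is the unique best response. So the profile is a limit of perfect equilibria.

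In Theorem~\ref{thm:proper}, the ranking would have to be $(a,b,c)$. Redirecting mistakes from $c$ to $b$ then lowers their cost. Hence a member of $\cC$ on which the minimum of $\tau(a)$ is $\frac25$ contains $(\frac25,\frac35,0)$. On this member $b$ dominates $a$, so the profile is not a limit of proper equilibria.

\section{Applications: two actions, affine payoffs and congestion}\label{sec:appl}

\subsection{Games with two actions}

With two actions, the test depends only on the first payoff differences that one meets on leaving the equilibrium.

\begin{prop}\label{prop:two}
Let $A=\{a,b\}$. Then every expansion is individual. Suppose also that the players share a payoff function $u$, and write $g(r)=u(b,\tau)-u(a,\tau)$ for $\tau(b)=r$. Consider a Nash equilibrium in which a proportion $r^*\in(0,1)$ plays $b$, and let $Z$ be the connected component of $\{g=0\}$ containing $r^*$. The equilibrium is a limit of perfect equilibria if and only if either $g\equiv0$, or $g$ takes both signs in every neighborhood of $Z$.
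\end{prop}

Admissibility asks only that $g$ vanish identically or take both signs somewhere.

\subsection{Affine payoffs}

Affine payoffs arise, for example, from random matching in pairs.

\begin{prop}\label{prop:affine}
If each $u_i(a,\cdot)$ is affine, then the limits of perfect equilibria are exactly the admissible Nash equilibria.
\end{prop}

By Subsection~\ref{sec:strict}, robust perfection can be strictly more demanding in this class.

\subsection{Atomless congestion games}

In a congestion game, an action is a path, and its cost is the sum of the costs of its edges. The cost of edge $e$ is a continuous function $\ell_e$ of the mass of players using it.

\begin{prop}\label{prop:cong}
If every $\ell_e$ is strictly increasing, then every Wardrop equilibrium is admissible along every expansion from its flow. In particular, it is a limit of perfect equilibria.
\end{prop}

The three-path game shows that this fails for weakly increasing costs, even for robust perfect equilibria on parallel paths.

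\section{Technical preparation and proofs}\label{sec:proofs}

\subsection{Dominance and expansions}

\begin{lem}\label{lem:stable}
If $\pi$ is $\eta$-dominated on $C$, under $u$ or under $v_j$, then it is $(\eta/2)$-dominated on every $C'$ within distance $\eta/2$ of $C$. The set of $u\in\cU$ under which $\pi$ is $\eta$-dominated on $C$ is closed.
\end{lem}

\begin{proof}
For the first claim, keep $y$ and replace $z$ by a point of $C'$ within $\eta/2$ of it. For the second, $y$ and $z$ range over compact sets, and the inequalities are imposed on open sets, so they survive limits.
\end{proof}

Fix a dense sequence $D_1,D_2,\dots$ in $\cK$. A \emph{test of order $n$} is a triple $(\pi,D_l,1/k)$ with $l,k\le n$. A function $u$ \emph{passes} it if $\pi$ is $(1/k)$-dominated on $D_l$ under $u$. Two players are \emph{$n$-similar} if their payoff functions are within $1/n$ of each other and pass the same tests of order $n$.

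\begin{lem}\label{lem:tests}
\begin{enumerate}[label=(\arabic*)]
\item Apart from a set of measure at most $2^{-n}$, $I$ is a finite union of measurable sets of mutually $n$-similar players.
\item Condition (A2) holds for $i$ if the following is true for all large $n$: whenever $u_i$ passes a test $(\pi,D_l,1/k)$ of order $n$, $\pi$ is $1/(2k)$-dominated on $D_l$ under $v_i^n$.
\item $G$ is approximated by individual games in which each agent evaluates the payoff function of a player in her cell at the distribution of the others' actions.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space $\cU$ is separable, and by Lemma~\ref{lem:stable} the finitely many tests define Borel sets.

(2) Let $\pi$ be $\eta$-dominated on $C$ under $u_i$. Choose $k\ge2/\eta$, and then $D_l$ within $1/(4k)$ of $C$. By Lemma~\ref{lem:stable}, $u_i$ passes $(\pi,D_l,1/k)$. By the hypothesis and the same lemma, $\pi$ is $1/(4k)$-dominated on $C$ under $v_i^n$ for all large $n$.

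(3) Refine the partition in (1) into cells of measure at most $1/(4n)$. The distribution of the others' actions is within $1/(4n)$ of $s(x)$. By the Borel--Cantelli lemma, almost every $i$ is eventually $n$-similar to the player whose payoff function her cell uses. This gives (A1) and the hypothesis of (2).
\end{proof}

We extend \eqref{eq:Jk} to teams. A \emph{scheme} of size $m$ is a finitely supported distribution $\kappa$ of functions $c\colon A^m\to[0,\infty)$, each with exactly one zero. Write $s(x)$ for the empirical distribution of $x\in A^m$. Let $J_\kappa(\tau)$ be the minimum of $\sum_c\kappa(c)\bE_{\xi_c}c(x)$ over distributions $\xi_c$ on $A^m$ with $\sum_c\kappa(c)\bE_{\xi_c}s(x)=\tau$. This is a polyhedral rate function, and for $m=1$ it is \eqref{eq:Jk}.

\begin{lem}\label{lem:exp}
\begin{enumerate}[label=(\arabic*)]
\item If $J$ is a rate function, then $\cL(J)$ is an expansion. If rate functions $J_n$ converge uniformly to $J$, then $\cL(J_n)\to\cL(J)$.
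\item Every sequence of expansions has a subsequence converging to an expansion, whose starting point is the limit of the starting points. A limit of individual expansions is individual.
\item Every expansion is a limit of expansions $\cL(J_\kappa)$ of schemes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $t\mapsto\{J\le t\}$ is right-continuous by compactness. For $t'<t$, contracting toward the zero of $J$ shows that $\{J\le t\}$ is within $1-t'/t$ of $\{J\le t'\}$. So the map is continuous. It is eventually constant, hence uniformly continuous. Suppose $|J_n-J|\le\zeta$. For $t\ge\zeta$, the set $\{J_n\le t\}$ lies between $\{J\le t-\zeta\}$ and $\{J\le t+\zeta\}$. For $t<\zeta$, both $\{J_n\le t\}$ and $\{J\le t\}$ are nonempty subsets of $\{J\le2\zeta\}$, whose diameter tends to zero with $\zeta$.

(2) Connectedness, convexity and inclusion are preserved by Hausdorff limits. The individual expansions are a closure by definition.

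(3) Let $\cC$ be an expansion from $\tau^*$ and $\delta\in(0,1)$. The map $C\mapsto\int_\Delta d(\tau,C)\,d\tau$ is continuous and strictly decreasing on $\cC$, so $\cC$ is an arc. Choose members $\{\tau^*\}=C_0\subset\dots\subset C_L=\Delta$ at consecutive distances at most $\delta$. Put $C_{-1}=C_0$ and $C_l=\Delta$ for $l>L$. Define the rate function
\[
J(\tau)=\max_{l\ge0}\ \delta^{-l}d(\tau,C_l).
\]
Given $t$, let $l\ge0$ be the least integer with $t\le\delta^{1-l}$. For $0\le k\le l-2$ we have $t\delta^k>1$, so the $k$-th term imposes no constraint on $\{J\le t\}$. Hence
\[
C_{l-1}\subset\{J\le t\}\subset\{\tau\mid d(\tau,C_l)\le\delta\}.
\]
Every $l$ occurs for some $t$, so $\cL(J)$ is within $2\delta$ of $\cC$.

Next choose $x^\circ\in A^m$ with $s(x^\circ)\to\tau^*$ as $m\to\infty$. Let $\kappa$ be concentrated on the function with $c(x^\circ)=0$ and $c(x)=J(s(x))+1/m$ otherwise. Jensen's inequality gives $J_\kappa\ge J-J(s(x^\circ))$. Every $\tau$ is an average of points $s(x)$ within $K/m$ of it, so $J_\kappa\le J+o(1)$ uniformly. Now apply (1).
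\end{proof}

\subsection{Independent mistakes in a finite game}

Let $\sigma$ be a completely mixed profile of a finite game, and $\bP$ the resulting product distribution on action profiles. Team $T$ has weight $w_T$, and $s_T\in\Delta$ is the weighted distribution of its members' actions. Define
\[
J_\sigma(\tau)=\min\Bigl\{\sum_T\KL(\xi_T\|\sigma_T)\ \Big|\ \sum_Tw_T\,\bE_{\xi_T}s_T=\tau\Bigr\},
\]
where $\xi_T$ ranges over the mixed strategies of $T$ and $\KL$ is relative entropy. This function is finite, convex and lower semicontinuous on the polytope $\Delta$, hence continuous (Rockafellar, 1970, Theorem~10.2). Its only zero is $\tau^\circ=\bE s(x)$. So $J_\sigma$ is a rate function.

Let $\nu_\eta$ be the number of compact convex sets of diameter at most $\eta/2$ needed to cover $\Delta$. The next estimate does not depend on how small the probabilities in $\sigma$ are.

\begin{lem}\label{lem:LD}
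Let $\eta\in(0,1)$, and suppose that the mesh is $w\le\eta^3/K$. For all $C\in\cL(J_\sigma)$ and $z\in C$,
\[
\bP\bigl(s(x)\notin C^\eta\bigr)\le3\nu_\eta\,e^{-\eta^3/(8w)}\ \bP\bigl(s(x)\in B(z,\eta)\bigr).
\]
Consequently, suppose that $\|v_j\|_\infty\le M$ and $6M\nu_\eta e^{-\eta^3/(8w)}<\eta$. Then $\bE v_j(x)$ supports no pattern that is $\eta$-dominated under $v_j$ on a member of $\cL(J_\sigma)$.
\end{lem}

\begin{proof}
Write $J=J_\sigma$ and $C=\{J\le t\}$. Let $J_*$ be the minimum of $J$ over $\{\tau\mid d(\tau,C)\ge\eta/2\}$. If this set is empty, the left side of the inequality is zero. Otherwise let $\tau$ attain the minimum. Contracting $\tau$ toward $\tau^\circ$ by the factor $t/J_*$ gives a point of $C$, so $\eta/2\le1-t/J_*$. By the Pinsker and Cauchy--Schwarz inequalities,
\[
\eta/2\le d(\tau,\tau^\circ)\le\sum_Tw_T\sqrt{\KL(\xi_T\|\sigma_T)/2}\le\sqrt{wJ_*/2},
\]
where the $\xi_T$ attain $J(\tau)$. Thus
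\begin{equation}\label{eq:gap}
t\le(1-\eta/2)J_*,\qquad J_*\ge\eta^2/(2w).
\end{equation}

\emph{Upper bound.} Let $S\subset\Delta$ be convex with $\bP(s(x)\in S)>0$. Let $\bQ$ be $\bP$ conditioned on this event, with marginals $\bQ_T$. Since $\bP$ is a product and $\bE_\bQ s(x)\in S$,
\[
-\log\bP(s(x)\in S)=\KL(\bQ\|\bP)\ge\sum_T\KL(\bQ_T\|\sigma_T)\ge\inf_SJ.
\]
In the cover defining $\nu_\eta$, each set that meets $\Delta\setminus C^\eta$ stays at distance at least $\eta/2$ from $C$. Hence $\bP(s(x)\notin C^\eta)\le\nu_\eta e^{-J_*}$.

\emph{Lower bound.} Now let $\bQ$ be the product of the $\xi_T$ that attain $J(z)$, and let $F$ be the event $s(x)\in B(z,\eta)$. By independence, $\bE_\bQ d(s(x),z)^2\le\frac K4\sum_Tw_T^2\le Kw/4$. Chebyshev's inequality gives $\bQ(F)\ge1-\eta/4$. The data processing inequality gives
\[
t\ge\KL(\bQ\|\bP)\ge-\bQ(F)\log\bP(F)-\log2.
\]
By \eqref{eq:gap},
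\[
-\log\bP(F)\le\frac{(1-\eta/2)J_*+\log2}{1-\eta/4}\le(1-\eta/4)J_*+1.
\]
The ratio of the two probabilities is therefore at most $3\nu_\eta e^{-\eta J_*/4}$, and \eqref{eq:gap} yields the stated bound.

Finally, let $y$ and $z$ witness $\eta$-dominance on $C$. Since $|y\cdot v_j|\le2M$,
\[
y\cdot\bE v_j(x)\ge\eta\,\bP(F)-2M\,\bP(s(x)\notin C^\eta)>0.\qedhere
\]
\end{proof}

In an individual game, let $(Z_a)_{a\in A}$ be independent standard Gumbel variables. Let $L_j$ be the distribution of the ranking of actions by decreasing $\log\sigma_j(a)+Z_a$. By the logit formulas, the top action under $L_j$ has distribution $\sigma_j$, and $a$ precedes $b$ with probability $\sigma_j(a)/(\sigma_j(a)+\sigma_j(b))$.

\begin{lem}\label{lem:gumbel}
In an individual game, $J_\sigma$ is a uniform limit of functions $J_\kappa$, where the cost vectors of $\kappa$ have distinct coordinates and their ranking has distribution $\sum_jw_jL_j$.
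\end{lem}

\begin{proof}
Draw agent $j$ with probability $w_j$, independently of $Z$, and set
\[
c_a=w_j^{-1}\Bigl[\max_b\bigl(\log\sigma_j(b)+Z_b\bigr)-\log\sigma_j(a)-Z_a\Bigr].
\]
This is an integrable random cost vector with almost surely distinct coordinates and the required ranking. We use the identity $\bE\max_a(\alpha_a+Z_a)=\log\sum_ae^{\alpha_a}+\bE Z_a$. It shows that the convex conjugate of $J_\sigma$ at $\theta\in\bR^A$ is
\[
\sum_j\log\sum_a\sigma_j(a)e^{w_j\theta_a}=\bE\max_a(\theta_a-c_a).
\]
Given $\zeta>0$, choose a finitely valued random cost vector $c'$ with the same ranking as $c$ and $\bE\|c-c'\|_\infty\le\zeta$. Let $\kappa$ be its law. The conjugate of $J_\kappa$ is $\bE\max_a(\theta_a-c'_a)$. The two conjugates differ by at most $\zeta$, and therefore so do the two functions.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:perfect} and~\ref{thm:proper}: necessity}

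A perfect or proper equilibrium of $\Gamma^n$ is approximated arbitrarily well by $(1/n)$-perfect or $(1/n)$-proper profiles. So it suffices to consider completely mixed profiles $\sigma^n$ that are $\varepsilon_n$-perfect or $\varepsilon_n$-proper and have limit $h$. By Lemma~\ref{lem:exp}, we may pass to a subsequence on which $\cL(J_{\sigma^n})$ converges to an expansion $\cC$ from $s(h)$. If the games are individual, then $\cC$ is individual by Lemma~\ref{lem:gumbel}.

Fix a player $i$ for whom (A1) and (A2) hold, and a pattern $\pi$ that is dominated under $u_i$ on some $C\in\cC$. By (A2) and Lemma~\ref{lem:stable}, there is $\eta\in(0,1)$ such that, for all large $n$, $\pi$ is $\eta$-dominated under $v_i^n$ on a member of $\cL(J_{\sigma^n})$. By (A1), the payoffs $v_i^n$ are bounded. Lemma~\ref{lem:LD} shows that
\begin{equation}\label{eq:nosupport}
\bE v_i^n(x)\text{ does not support }\pi\text{ for all large }n.
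\end{equation}

\paragraph{Perfection.}
Let $\pi=a$. The payoffs of a team's members do not depend on the team's own actions. So by \eqref{eq:nosupport}, no best response of the team assigns $a$ to the agent containing $i$. Hence $h^n(i;a)\le\varepsilon_n\to0$. On the measurable set where $h^n(\cdot\,;a)\to0$, the limit $h(\cdot\,;a)$ vanishes almost everywhere. Thus $h$ is admissible along $\cC$.

\paragraph{Properness.}
Let $H^n(i)$ be the distribution $L_j$ of the agent containing $i$, and pass to a weak limit $H$. Condition (i) holds because the top action under $H^n(i)$ has distribution $h^n(i)$. Condition (iii) follows from Lemma~\ref{lem:gumbel} and Lemma~\ref{lem:exp}(1). Let $\pi=(a_1,\dots,a_K)$ be as in \eqref{eq:nosupport}. For each large $n$, some $a_{k+1}$ pays strictly more than $a_k$. Then $\sigma^n_j(a_k)\le\varepsilon_n\sigma^n_j(a_{k+1})$, so $H^n(i;\pi)\le\varepsilon_n$. Condition (ii) follows as before. \qed

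\subsection{Proof of Theorems~\ref{thm:perfect} and~\ref{thm:proper}: sufficiency}\label{sec:suff}

We treat both theorems together. For Theorem~\ref{thm:perfect}, the patterns are actions and $H=h$. For Theorem~\ref{thm:proper}, they are rankings. In either case $\cC$ is an expansion from $\tau^*=s(h)$, and for almost all $i$ no pattern in the support of $H(i)$ is dominated under $u_i$ on a member of $\cC$. Put $\mu=\int H\,d\lambda$.

We construct $\Gamma^n$ and its equilibrium by induction on $n$. The plan is to let the trembles trace out $\cC$, and then to adjust payoffs locally so that each agent's pattern is supported exactly.

\paragraph{Step 1. Blocks and boxes.}
Choose a finite measurable partition $\cP_n$ of $I$ that refines $\cP_{n-1}$ and the partition of $\Gamma^{n-1}$ into agents, and on each cell of which $H$ varies by at most $1/n$. By Lemma~\ref{lem:tests}, we can arrange the following, apart from cells of total measure at most $2^{-n}$. Each cell consists of $n$-similar players who have the same support of $H(i)$ and satisfy the hypothesis above. Call these cells \emph{blocks}, and pick from each block $E$ the payoff function $u_E$ of one of its players.

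Choose $\delta<2^{-n}/(16n)$ so that each $u_E$ varies by at most $1/n$ over distances up to $8\delta$. Partition $\Delta$ into finitely many sets $q$ of diameter at most $\delta$, called \emph{boxes}. Let $V(q)$ be the closed ball of radius $6\delta$ around a point of $q$. It contains every point within $5\delta$ of $q$.

\paragraph{Step 2. Permissible payoffs.}
Fix a block $E$. Let $\Phi$ consist of the vectors $\pm e_a$, together with one witness $y$ for each test of order $n$ that $u_E$ passes. Define the polytope
\[
P_E(q)=\Bigl\{p\in\bR^A\ \Big|\ y\cdot p\ge\min_{\tau\in V(q)}y\cdot u_E(\tau)\text{ for all }y\in\Phi\Bigr\}.
\]
It contains $u_E(\tau)$ for all $\tau\in V(q)$. Call a payoff $v$ \emph{permissible} for $E$ if, for every action profile $x$, $v(x)\in P_E(q)$ for some box $q$ that has a point within $\delta$ of $s(x)$.

For such $x$ and $q$, all of $V(q)$ is within $8\delta<1/(2n)$ of $s(x)$. So a permissible payoff has two properties.
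\begin{enumerate}[label=(P\arabic*)]
\item $\|v(x)-u_E(s(x))\|_\infty\le1/n$ for all $x$.
\item If $u_E$ passes a test $(\pi,D_l,1/k)$ of order $n$, then $\pi$ is $1/(2k)$-dominated on $D_l$ under $v$.
\end{enumerate}

\paragraph{Step 3. Agents and trembles.}
Choose a scheme $\kappa$, of size $m$, such that $\cL(J_\kappa)$ is within $\delta$ of $\cC$. This is possible by Lemma~\ref{lem:exp}(3), and we take $m=1$ if $\cC$ is individual. Write $J=J_\kappa$. Its zero $\tau^\circ$ is within $\delta$ of $\tau^*$.

Each position in a team with cost function $c$ carries a pattern. For Theorem~\ref{thm:perfect}, it is the action at that position in the zero of $c$. For Theorem~\ref{thm:proper}, it is the ranking by cost. The distribution of patterns over positions is within $\delta$ of $\mu$ in total variation. In the first case this distribution is $\tau^\circ$, and in the second case we choose $\kappa$ accordingly, using (iii).

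A \emph{class} is a triple $(E,\pi,c)$ consisting of a block, a pattern in the support of $H$ on that block, and a cost function of $\kappa$. Let $R$ be the sum, over all classes, of the number of vertices of $\prod_qP_E(q)$. The game has $N_0$ \emph{ordinary} teams of size $m$, of which $N_0\kappa(c)+O(1)$ have cost function $c$. It also has $R$ single-agent teams, called \emph{selectors}. All $N=mN_0+R$ agents have weight $1/N$. Everything chosen so far is independent of $N_0$, which will be large.

For each block $E$ and pattern $\pi$, cut $\lfloor N\int_EH(i;\pi)\,d\lambda\rfloor$ agents out of $E$. Place as many of them as possible in positions that carry $\pi$, and call the placed agents \emph{regular}. Each regular agent belongs to a class. The rest of $I$ is divided into \emph{free} agents, who have payoff zero. They fill the remaining positions and serve as the selectors. For large $N_0$, the mesh is at most $1/n$, and the free agents have total weight at most $2^{-n}+\delta+O(1/N)\le3\cdot2^{-n}$.

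For $\varepsilon\in(0,1)$, let an ordinary team with cost function $c$ play $x\in A^m$ with probability proportional to $\varepsilon^{c(x)}$.

Fix an ordinary team, and let $\hat s$ be the empirical action distribution in the other $N_0-1$ ordinary teams. For large $N_0$, $\hat s$ is always within $\delta$ of the summary of the whole game. Let $\beta_\varepsilon(q)$ be the probability that $\hat s\in q$. Let $\gamma(q)$ be the least average cost of a play of those teams with $\hat s\in q$. We ignore boxes for which there is no such play. Then $\beta_\varepsilon(q)$ is of exact order $\varepsilon^{(N_0-1)\gamma(q)}$ as $\varepsilon\to0$. Say that $q'$ is \emph{more likely} than $q$ if $\gamma(q')<\gamma(q)$. These objects depend on the fixed team only through its cost function.

\medskip
\noindent\emph{Claim.} For large $N_0$ and every box $q$, there is $C\in\cC$ that meets $V(q)$ and satisfies one of the following: $C=\{\tau^*\}$, or $C^\delta$ is covered by the sets $V(q')$ with $q'$ more likely than $q$.
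\medskip

We use two facts, which hold uniformly as $N_0\to\infty$. First, every play has average cost at least $J(\hat s)-o(1)$. To see this, take $\xi_c$ in the definition of $J$ to be the empirical distribution of play among the teams with cost function $c$, and use the uniform continuity of $J$. Second, every $\tau$ is within $o(1)$ of the value of $\hat s$ at some play with average cost at most $J(\tau)+o(1)$. To see this, round the optimal $\xi_c$.

Let $\tau_q\in q$ be the value of $\hat s$ at a play that attains $\gamma(q)$, and put $t=J(\tau_q)$. If $d(\tau_q,\tau^\circ)<\delta$, then $\tau^*\in V(q)$ and we take $C=\{\tau^*\}$. Otherwise $t\ge t_0$, where $t_0>0$ is the minimum of $J$ outside $B(\tau^\circ,\delta)$. Take $C\in\cC$ within $\delta$ of $\{J\le t\}$. It meets $V(q)$.

Any $\tau\in C^\delta$ is within $2\delta$ of some $z$ with $J(z)\le t$. The point $z'=(1-\delta)z+\delta\tau^\circ$ is within $\delta$ of $z$, and $J(z')\le t-\delta t_0$. By the second fact, some box $q'$ with a point within $\delta$ of $z'$ has $\gamma(q')\le t-\delta t_0+o(1)$. By the first fact, $\gamma(q)\ge t-o(1)$. So $q'$ is more likely than $q$, and $\tau\in V(q')$. This proves the claim. We now fix $N_0$.

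\paragraph{Step 4. Supporting the patterns.}
Fix a class $(E,\pi,c)$. We show that for all small $\varepsilon$ there are $p_q(\varepsilon)\in P_E(q)$ such that
\begin{equation}\label{eq:support}
\sum_q\beta_\varepsilon(q)\,p_q(\varepsilon)\ \text{ supports }\pi.
\end{equation}
For $y\in Y_\pi$, put $g_q(y)=\max_{p\in P_E(q)}(-y\cdot p)$. This function is continuous and piecewise affine. By the minimax theorem, it suffices to show that $\sum_q\beta_\varepsilon(q)g_q\ge0$ on $Y_\pi$.

Fix $q$, and take $C$ from the claim. Suppose that $g_{q'}(y)\le0$ for every $q'$ more likely than $q$. We check that $y\cdot u_E\le0$ on $C$. If $C=\{\tau^*\}$, this holds because $\pi$ is not dominated on $\{\tau^*\}$. Otherwise $y\cdot u_E\ge0$ on each such $V(q')$, and hence on $C^\delta$. Since $\pi$ is not dominated on $C$, we get $y\cdot u_E=0$ on $C$. As $C$ meets $V(q)$, it follows in both cases that $g_q(y)\ge0$.

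Thus the negative part $g_q^-$ vanishes wherever $\sum_{q'}g_{q'}^+$ does, the sum being over the boxes more likely than $q$. Triangulate $Y_\pi$ so that both functions are affine on each simplex, and compare them at the vertices.\footnote{This is an elementary form of the error bound of Hoffman (1952).} We obtain a constant $M$, independent of $\varepsilon$, such that for all $q$,
\[
g_q^-\le M\sum_{q':\,\gamma(q')<\gamma(q)}g_{q'}^+\quad\text{on }Y_\pi.
\]
Therefore
\[
\sum_q\beta_\varepsilon(q)g_q\ \ge\ \sum_{q'}g_{q'}^+\Bigl(\beta_\varepsilon(q')-M\sum_{q:\,\gamma(q)>\gamma(q')}\beta_\varepsilon(q)\Bigr).
\]
Each bracket is positive for small $\varepsilon$. This proves \eqref{eq:support}.

\paragraph{Step 5. One game for all small trembles.}
The vectors $p_q(\varepsilon)$ depend on $\varepsilon$, whereas perfection and properness refer to a fixed game. The selectors absorb this dependence.

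For each class, write $(p_q(\varepsilon))_q$ as a convex combination of the vertices of $\prod_qP_E(q)$. Pass to a sequence $\varepsilon\to0$ along which, for every class, the set of vertices with positive weight is constant. For a given class, let these vertices be $p^1,\dots,p^k$, with weights $\alpha_1(\varepsilon),\dots,\alpha_k(\varepsilon)>0$.

Assign $k-1$ selectors to the class, using different selectors for different classes, and fix an action $a^*$. Let $r(x)$ be the index of the first of these selectors who plays $a^*$, with $r(x)=k$ if none does. Give each agent of the class the payoff
\[
v(x)=p^{\,r(x)}_q,\qquad\text{where $q$ is the box containing }\hat s.
\]
This payoff is permissible for $E$. It depends neither on $\varepsilon$ nor on the actions of the agent's own team. This completes the definition of $\Gamma^n$.

Let the $r$-th selector of the class play $a^*$ with probability $\alpha_r/(\alpha_r+\dots+\alpha_k)\in(0,1)$, and spread the rest evenly. Unassigned selectors mix uniformly. Together with the trembles of Step~3, this is a completely mixed profile $\sigma^\varepsilon$. Under it, $r(x)$ has distribution $\alpha(\varepsilon)$ and is independent of $\hat s$. So the expected payoff vector of each regular agent is the one in \eqref{eq:support}, and it supports her pattern.

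Along a further subsequence, $\sigma^\varepsilon$ converges to a profile $\sigma^n$ in which each ordinary team plays the zero of its cost function. Free agents are always indifferent. For Theorem~\ref{thm:perfect}, the zero of each team's cost function is therefore a best response to every $\sigma^\varepsilon$, and $\sigma^n$ is perfect. For Theorem~\ref{thm:proper}, suppose that $a$ pays a regular agent $j$ less than $b$. Then $b$ precedes $a$ in her ranking, so $\sigma^\varepsilon_j(a)/\sigma^\varepsilon_j(b)=\varepsilon^{c_a-c_b}$ with $c_a>c_b$. There are finitely many such exponents, so $\sigma^n$ is proper.

\paragraph{Step 6. Convergence.}
By the Borel--Cantelli lemma, almost every $i$ lies in a regular agent for all large $n$. Such a player is $n$-similar to the representative of her block. Properties (P1) and (P2) and Lemma~\ref{lem:tests}(2) give (A1) and (A2). Hence $\{\Gamma^n\}$ approximates $G$.

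The regular agents in $E$ with pattern $\pi$ have total weight at most $\int_EH(i;\pi)\,d\lambda$. Summed over all cells of $\cP_n$ and all patterns, the shortfall is the weight of the free agents. So for every union $B$ of cells of $\cP_n$,
\[
\Bigl\|\int_B(h^n-h)\,d\lambda\Bigr\|_\infty\le3\cdot2^{-n}.
\]
The partitions are nested, and $h$ and all the $h^n$ are measurable with respect to the $\sigma$-algebra that they generate. The convergence therefore extends to that $\sigma$-algebra, and then to every $B\in\cI$ by taking conditional expectations. Thus $h$ is the limit of $\{\sigma^n\}$. \qed

\begin{proof}[Proof of Remark~\ref{rmk:games}]
For statement (2), take $R=0$ and omit Step~5. Fix one sufficiently small $\varepsilon$, and give each regular agent the payoff $p_q(\varepsilon)$, where $q$ contains $\hat s$. When $m=1$, this game is anonymous.

Suppose that $u_E$ is piecewise affine. The ball $V(q)$ is a polytope, so the convex hull of $u_E(V(q))$ is a polytope whose vertices are values of $u_E$. Use it in place of $P_E(q)$. If $K=2$, use instead the segment between two values of $u_E$ on $V(q)$ at which the payoff difference is largest and smallest. In both cases the new polytope lies in the old one, and $g_q(y)\ge-y\cdot u_E(\tau)$ still holds for $\tau\in V(q)$. The proof is unchanged, and each $v(x)$ in Step~5 equals $u_E(\tau)$ for some $\tau$ within $8\delta$ of $s(x)$.
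\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

We follow the existence proof of CQSS with a different perturbation. Let $\beta^n_\tau$ put weight $1-1/n$ on $\tau$, and weight $1/n$ on the distribution whose density at $\tau'$ is proportional to $e^{-n\,d(\tau,\tau')}$. This belief has full support and is weakly continuous in $\tau$.

Work on $(I,\lambda)$ for the pure equilibrium, and on $(\cU,\lambda G^{-1})$ for the symmetric one. Given $\tau$, let each player mix a best response to $\beta^n_\tau$, with weight $1-1/n$, and the uniform distribution on $A$, with weight $1/n$. The set of resulting summaries is nonempty, convex and compact, and it is upper hemicontinuous in $\tau$. Kakutani's theorem gives a fixed point $\tau^n=s(h^n)$. On $(I,\lambda)$, Lyapunov's theorem allows the best responses to be pure.

Pass to a subsequence with $\tau^n\to\tau^*$. We apply Fatou's lemma in several dimensions (Hildenbrand, 1974, p.~69, Lemma~3). It gives a measurable $h$ with $s(h)=\tau^*$ such that $h(i)$ is a limit point of $\{h^n(i)\}$ for almost all $i$. So $h$ is a robust perfect equilibrium, and it is pure or symmetric as required. For almost all $i$, each $a$ in the support of $h(i)$ is a best response to $\beta^n_{\tau^n}$ for infinitely many $n$.

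Suppose that such an $a$ is $\eta$-dominated on the closed ball $C$ of radius $r$ around $\tau^*$, with witnesses $y$ and $z$. Take $n$ so large that $d(\tau^n,\tau^*)<\eta/4$. Then $y\cdot u_i(\tau^n)\ge0$. Points of $B(z,\eta/4)$ are within $r+\eta/2$ of $\tau^n$, while points outside $C^\eta$ are at distance at least $r+3\eta/4$ from it. Hence, with volume normalized to one on $\Delta$,
\[
\int_\Delta y\cdot u_i(\tau')\,e^{-n\,d(\tau^n,\tau')}\,d\tau'\ \ge\ \eta\operatorname{vol}B(z,\eta/4)\,e^{-n(r+\eta/2)}-2\|u_i\|_\infty e^{-n(r+3\eta/4)}.
\]
The right side is positive for all large $n$, which contradicts the best response property. So $h$ is admissible along the balls, and Theorem~\ref{thm:perfect} applies. \qed

\subsection{Proofs of the results in Section~\ref{sec:appl}}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Identify $\Delta$ with $[0,1]$. By Lemma~\ref{lem:exp}(3), every expansion is a limit of expansions $\cL(J)$ with $J$ piecewise affine. Each piece of $J$ to the right of its zero defines a group that intends $a$. The mass of the group is the length of the piece, and its mistake costs the slope. The pieces to the left define groups that intend $b$, with the absolute slope as cost. For the resulting $\kappa$ we have $J=J_\kappa$, so the expansion is individual.

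If the stated condition holds, expand first to $Z$ and then arbitrarily. No deviation gains on a subset of $Z$. On a set containing $Z$, neither action is dominated, because $g$ vanishes identically or takes both signs in every neighborhood of the set.

Conversely, suppose that $g\not\equiv0$ and, say, $g\ge0$ on an open neighborhood $V$ of $Z$. By connectedness, any expansion from $r^*$ has a member $C\subset V$ that is not contained in $Z$. Since $C$ is an interval and $Z$ is a component, $g>0$ at some point of $C$. So $a$ is dominated on $C$, although it is used.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
Necessity follows from Theorem~\ref{thm:perfect}. Conversely, let $a$ be a best response to $\tau^*$ that is dominated on a set containing $\tau^*$, with witness $y$. The affine function $y\cdot u_i$ is nonnegative near $\tau^*$ and is zero at $\tau^*$. It is therefore nonnegative on $\Delta$, so $a$ is weakly dominated. Hence an admissible Nash equilibrium is admissible along the balls around its summary.
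\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cong}]
Let $p$ be a path with $\tau^*(p)>0$, and let $y\in Y_p$. Write $y_e$ and $\tau_e$ for the sums of the coordinates of $y$ and $\tau$ over the paths through edge $e$. Then
\[
y\cdot u(\tau)=-\sum_ey_e\,\ell_e(\tau_e).
\]
This is at most zero at $\tau^*$, and it vanishes identically if all $y_e$ are zero. Otherwise, for small $t>0$, the point $\tau^*+ty$ lies in $\Delta$, and strict monotonicity gives $y\cdot u(\tau^*+ty)<y\cdot u(\tau^*)\le0$. So $p$ is not dominated on any set containing $\tau^*$.
\end{proof}

\end{document}
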